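\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global attractor for 1D Dirac field\\ coupled to a non-polynomial oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a one-dimensional Dirac field coupled to a $\mathbf U(1)$-invariant oscillator. Kopylova and Komech proved global attraction to solitary waves for polynomial nonlinearities. We prove it for \emph{every} nonlinearity which is real-analytic away from zero and satisfies their conditions for global well-posedness. We also show that the attraction can fail for $C^\infty$ nonlinearities. For an arbitrary $C^2$ potential, attraction in the time average holds if and only if the equation has no breather with finitely many equally spaced frequencies.

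The proof rests on a factorization of two entire functions, the intensity and the potential energy of the oscillator along an omega-limit trajectory, through a common right factor.
\end{abstract}

\section{Introduction}

We study the long-time behavior of finite energy solutions to the equation
\begin{equation}\label{eq}
i\dot\psi(x,t)=D\psi(x,t)-D^{-1}\delta(x)F(\psi(0,t)),\qquad x\in\R,
\end{equation}
where $\psi(x,t)\in\C^2$, $m>0$, and
\[
D=\alpha\partial_x+m\beta,\quad
\alpha=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
F_j(\zeta)=a_j(|\zeta_j|^2)\zeta_j .
\]
The functions $a_1,a_2$ are real. Kopylova and Komech \cite{KK19} introduced this model. They proved that all $H^1$ solutions approach the set $\cS$ of solitary waves in local seminorms when the $a_j$ are nonconstant polynomials with negative leading coefficients, and also when they are constants less than $2m$.

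Our main result replaces these assumptions by real analyticity of $a_j$ on $(0,\infty)$. Nothing is required at zero or at infinity beyond the conditions for well-posedness. Analyticity cannot be replaced by smoothness: we give an explicit counterexample, and we identify the solutions responsible for the failure.

\medskip
Global attraction to solitary waves was first proved by Komech and Komech for the Klein--Gordon field with one oscillator \cite{KK07}. It was extended to several oscillators \cite{KK10a}, to the Dirac equation with mean field interaction \cite{KK10b}, and to a point nonlinearity in three dimensions \cite{K17}; see the survey \cite{CKK}. These papers apply the Titchmarsh convolution theorem to a polynomial nonlinearity. For the Schr\"odinger and Klein--Gordon equations, Comech \cite{C19,C21} extended the spectral part of the argument to a class of algebraic nonlinearities. We know of no earlier result of this type for transcendental nonlinearities. Multifrequency solutions of other models were constructed in \cite{KK10a,C21}.

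\medskip
The first step of our proof is that of \cite{KK07,KK19}: omega-limit trajectories have time spectrum in $[-m,m]$. It follows that the intensity $r(t)$ and the potential energy of each component of the oscillator are entire functions of exponential type. The second is a function of the first on the real line. We factor both through their greatest common right factor $w$, a notion due to Eremenko and Rubel \cite{ER}. If $w$ is transcendental, the trajectory is a breather. Otherwise $r$ is monotone or has a single extremum. For analytic $a_j$ we exclude both cases by continuing the trajectory to complex times at which $r\to+\infty$. There the potential violates its lower bound.

The results are stated in Section~\ref{s2}. Section~\ref{s3} describes omega-limit trajectories, and Section~\ref{s4} gives the factorization. Sections~\ref{s5} and~\ref{s6} treat its two cases. The proofs are completed in Section~\ref{s7}. The Appendix contains a lemma on entire functions.

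\section{Main results}\label{s2}

\subsection*{Model}
Let $a_j\in C[0,\infty)$ and put
\[
\Phi_j(s)=\int_0^s a_j,\qquad U(\zeta)=-\tfrac12\Phi_1(|\zeta_1|^2)-\tfrac12\Phi_2(|\zeta_2|^2),
\]
so that $F=-\nabla U$. Throughout we assume, as in \cite{KK19}, that
\begin{equation}\label{U}
U\in C^2(\C^2),\qquad U(\zeta)\ge A-B|\zeta|^2\quad\text{with some } B<m .
\end{equation}
The lower bound is equivalent to
\begin{equation}\label{conf}
\limsup_{s\to\infty}\Phi_j(s)/s<2m,\qquad j=1,2.
\end{equation}
By \cite[Theorem 2.1]{KK19}, under \eqref{U} each $\psi_0\in H^1=H^1(\R,\C^2)$ gives a unique solution $\psi\in C(\R,H^1)$ of \eqref{eq} with $\psi(0)=\psi_0$, and this solution is bounded in $H^1$.

\subsection*{Solitary waves and the main theorem}
For $|\om|\le m$ set
\[
\varkappa=\sqrt{m^2-\om^2},\qquad \nu_1(\om)=m+\varkappa-\om,\qquad \nu_2(\om)=\nu_1(-\om).
\]
Let $e_1,e_2$ be the standard basis of $\C^2$. For $|\om|<m$ define
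\begin{equation}\label{phi}
\begin{split}
\phi_{j,\om}&=\nu_j(\om)(D-\om)^{-1}D^{-1}\delta\,e_j\\
&=e^{-\varkappa|x|}e_j+\nu_j(\om)\frac{e^{-\varkappa|x|}-e^{-m|x|}}{2\om}(\beta-\alpha\sgn x)e_j .
\end{split}
\end{equation}
The last term is zero for $\om=0$. The second line follows from $D^2=m^2-\partial_x^2$ and
\[
(D-\om)^{-1}D^{-1}=(D^2-\om^2)^{-1}+\om^{-1}D\big[(D^2-\om^2)^{-1}-D^{-2}\big].
\]
Since $\phi_{j,\om}(0)=e_j$, a finite sum $\sum c_k\phi_{j,\om_k}e^{-i\om_kt}$ solves \eqref{eq} if and only if
\begin{equation}\label{trig}
a_j(|p|^2)p=\sum\nu_j(\om_k)c_ke^{-i\om_kt},\qquad\text{where } p(t)=\sum c_ke^{-i\om_kt}.
\end{equation}
The solitary manifold is
\[
\cS=\{C_1\phi_{1,\om_1}+C_2\phi_{2,\om_2}:\ |\om_j|<m,\ a_j(|C_j|^2)C_j=\nu_j(\om_j)C_j\}.
\]
For polynomial $a_j$ this is the set found in \cite{KK19}. Distances are measured in the metric $\sum_{N\ge1}2^{-N}\min(1,\|\psi-\phi\|_{H^1(-N,N)})$ of $H^1_{loc}$.

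\begin{theorem}[Main Theorem]\label{main}
Let \eqref{U} hold, and let $a_1,a_2$ be real-analytic on $(0,\infty)$. Then for every $\psi_0\in H^1$
\begin{equation}\label{attr}
\dist(\psi(t),\cS)\to0,\qquad t\to\pm\infty .
\end{equation}
\end{theorem}

The theorem contains both cases treated in \cite{KK19}. It also covers, for example, $\lambda s^\sigma-s^\rho$ with real $0<\sigma<\rho$, the functions $-\log(1+s)$, $\lambda e^{-s}$ and $\lambda\sin s$, and the saturable law $\lambda s/(1+s)$ with $\lambda<2m$.

\subsection*{Non-analytic nonlinearities}
\begin{definition}
A \emph{breather} in the component $j$ is a solution $\sum_{k=0}^nc_k\phi_{j,\om_k}e^{-i\om_kt}$ of \eqref{eq} with $\om_k=\om_0+k\tau\in(-m,m)$, $\tau>0$, $n\ge1$ and $c_0c_n\ne0$.
\end{definition}

We call $a_j$ \emph{piecewise analytic} if, for each $s_*\ge0$, its restrictions to short one-sided neighborhoods of $s_*$ extend holomorphically to a disc centered at $s_*$.

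\begin{theorem}\label{crit}
Let \eqref{U} hold.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has no breathers if and only if, for every $\psi_0\in H^1$,
\begin{equation}\label{mean}
\frac1T\int_0^T\dist(\psi(t),\cS)\,dt\to0,\qquad T\to\pm\infty .
\end{equation}
\item[(ii)] Let each $a_j$ be either piecewise analytic or nowhere analytic. Then \eqref{eq} has no breathers if and only if \eqref{attr} holds for every $\psi_0\in H^1$.
\item[(iii)] If there is a breather in the component $j$, then on some interval $a_j$ is algebraic and greater than $2m$.
\end{enumerate}
\end{theorem}

Thus \eqref{mean} holds for all potentials \eqref{U} with $a_j\le2m$. Also, \eqref{attr} holds whenever the $a_j$ are nowhere analytic, which is the generic case in $C^k$ and in $C^\infty$ in the sense of Baire.

\begin{theorem}\label{ex}
(i) There is $a_1\in C^\infty[0,\infty)$, with $a_1'<0$ everywhere and $a_1'=-1$ near infinity, for which \eqref{eq} has a breather. Hence \eqref{attr} and \eqref{mean} fail.

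(ii) A breather also exists if $a_1$ equals a constant $c\in(2m,(1+\sqrt2)m)$ on an interval. Hence the constant $2m$ cannot be increased in \eqref{conf} or in Theorem~\ref{crit}~(iii).
\end{theorem}

We do not know whether \eqref{mean} can be replaced by \eqref{attr} in Theorem~\ref{crit}~(i). As in \cite{KK19}, the convergence is to the set $\cS$; we do not prove that the frequencies converge.

\section{Omega-limit trajectories}\label{s3}

The map $\psi(x,t)\mapsto\overline{\psi(x,-t)}$ preserves \eqref{eq} and $\cS$, so we only consider $t\to+\infty$. We write $\hat g(\om)=\int e^{i\om t}g(t)\,dt$ and $\Spec g=\operatorname{supp}\hat g$. Recall that a bounded function with finite spectrum is a trigonometric polynomial.

The next proposition is essentially contained in \cite[Sections 3--6]{KK19}. We give a short proof which uses only \eqref{U}.

\begin{proposition}\label{lim}
Each sequence $s_l\to\infty$ has a subsequence along which $\psi(s_l+t)\to\gamma(t)$ in $H^1_{loc}$, locally uniformly in $t$. Let $p=\gamma(0,\cdot)$ and $f=F(p)$. Then $p$ is bounded and, for $j=1,2$,
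\begin{equation}\label{rad}
\begin{gathered}
\Spec p_j=\Spec f_j\subset[-m,m],\qquad \hat f_j=\nu_j\hat p_j\ \text{ on }(-m,m),\\
\text{and $\pm m$ are not isolated points of $\Spec p_j$.}
\end{gathered}
\end{equation}
If each $\Spec p_j$ has at most one point, then $\gamma(t)\in\cS$ for all $t$.
\end{proposition}

\begin{proof}
\emph{Compactness.} Let $f^T=1_{[0,T]}F(\psi(0,\cdot))$. By the Duhamel formula,
\[
e^{iDT}D\psi(T)-D\psi_0=i\int e^{iDt}\delta\,f^T(t)\,dt .
\]
The symbol of $D$ has the spectral projections $\frac12\big(1\pm(i\xi\alpha+m\beta)/\sqrt{\xi^2+m^2}\big)$. Hence, for $N>m$,
\begin{equation}\label{pl}
\big\|1_{|D|>N}\big(e^{iDT}D\psi(T)-D\psi_0\big)\big\|_{L^2}^2
=\int_{|\om|>N}\Big\langle\Big(1+\frac m\om\beta\Big)\hat f^T,\hat f^T\Big\rangle\frac{|\om|\,d\om}{2\pi\sqrt{\om^2-m^2}} .
\end{equation}
The left side is bounded in $T$, so $\hat f^\infty\in L^2(|\om|>N)$ for every $N>m$. For any $\ve>0$, a smooth frequency cutoff therefore gives $f^\infty=f^\flat+f^\sharp$, where $f^\flat$ is bounded, $\Spec f^\flat\subset[-m-\ve,m+\ve]$, and $f^\sharp\in L^2$.

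Take $\ve=m$. The family $1_{[0,T]}f^\sharp$ is precompact in $L^2$. By Bernstein's inequality and repeated integration by parts, $|\int_0^Te^{i\om t}f^\flat dt|\le C/|\om|$ for $|\om|\ge4m$, uniformly in $T$. So \eqref{pl} gives $\sup_{T\ge0}\|1_{|D|>N}\psi(T)\|_{H^1}\to0$ as $N\to\infty$. Since $\dot\psi$ is bounded in $L^2$, the Arzel\`a--Ascoli theorem gives the subsequence. The limit $\gamma$ solves \eqref{eq} and is bounded in $H^1$.

\emph{Spectrum.} The translates of $f^\sharp$ tend weakly to zero and $\ve$ is arbitrary, so $\Spec f\subset[-m,m]$. Let the spatial Fourier transform of $\varphi$ belong to $C_0^\infty(\R\setminus0)$. Then $\langle e^{-iDt}\psi_0,\varphi\rangle\to0$, and $\langle e^{-iDt}D^{-1}\delta e_j,\varphi\rangle$ decays rapidly in $t$. Passing to the limit in the Duhamel formula, we see that $\langle\gamma(\cdot),\varphi\rangle$ is the convolution of $f$ with an integrable kernel. Such $\varphi$ are dense in $L^2$, so $\Spec\gamma\subset[-m,m]$.

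On $(-m,m)$ the equation $(D-\om)\hat\gamma=D^{-1}\delta\hat f$ and \eqref{phi} give
\begin{equation}\label{rep}
\hat f_j=\nu_j\hat p_j,\qquad \hat\gamma=\phi_{1,\om}\hat p_1+\phi_{2,\om}\hat p_2 .
\end{equation}

\emph{Thresholds.} Let $(\phi,c)$ be a weak limit point in $H^1\times\C^2$ of the averages of $e^{\pm imt}(\gamma,f)$ over $[-T,T]$, as $T\to\infty$. Then $(D\mp m)D\phi=\delta c$. So $(D\phi)''=0$ for $x\ne0$, and $D\phi\in L^2$ forces $\phi=0$ and $c=0$. Thus $\pm m$ are not isolated in the spectra of $p_j$ and $f_j$. As $\nu_j>0$ on $(-m,m)$, this proves \eqref{rad}.

Finally, let $p_j=C_je^{-i\om_jt}$ with $|\om_j|<m$. By \eqref{rep}, the difference $\gamma-\sum C_j\phi_{j,\om_j}e^{-i\om_jt}$ has spectrum in $\{\pm m\}$. Its averages above tend to zero, so it vanishes. Hence $\gamma(t)\in\cS$.
\end{proof}

\section{Factorization}\label{s4}

Let $\cB$ be the algebra of bounded functions on $\R$ with compact spectrum. These are the entire functions of exponential type which are bounded on $\R$. Put $\top(g)=\max\Spec g$ and $\top(0)=-\infty$. For $0\not\equiv g\in\cB$ we have (see \cite{Boas})
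\begin{equation}\label{type}
|g(t+iy)|\le\|g\|_\infty e^{\top(g)y}\quad(y\ge0),\qquad \limsup_{y\to+\infty}y^{-1}\log|g(iy)|=\top(g).
\end{equation}
The Titchmarsh theorem \cite[Theorem 4.3.3]{Hor} states that $\top(g_1g_2)=\top(g_1)+\top(g_2)$, and likewise for $\min\Spec$.

We now fix one component of an omega-limit trajectory and drop the index $j$. Replacing $p_2$ by $\bar p_2$, we may assume that $\nu=\nu_1$. This function is strictly concave, with $\nu(-m)=\nu(0)=2m$ and $\nu(m)=0$. Therefore
\begin{equation}\label{nu}
-m<\om_-<\om_+\le m,\quad \nu(\om_-)=\nu(\om_+)\quad\Longrightarrow\quad \om_+<0,\quad \nu(\om_\pm)>2m .
\end{equation}
Let $\om_\pm$ be the extreme points of $\Spec p$, and set
\[
\ell=\om_+-\om_-,\qquad r=|p|^2,\qquad h=\Phi(r).
\]
Then $r\in\cB$ and $\top(r)=\ell$ if $p\not\equiv0$. Moreover,
\begin{equation}\label{h}
h'=a(r)r'=f\bar p'+\bar fp',
\end{equation}
so $h\in\cB$ and $\top(h)\le\ell$. If $r$ is constant, then $\Spec p$ has at most one point. \emph{Until the end of Section~\ref{s6} we assume that $r$ is not constant.} In particular, $\ell>0$.

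\begin{proposition}\label{fact}
There are entire functions $w,R,Q$, real on $\R$, such that $r=R(w)$, $h=Q(w)$, and the following holds.
\begin{enumerate}
\item[(P)] If $R(\lambda_1)=R(\lambda_2)=s$, and $Q=\Psi(R)$ near both $\lambda_1$ and $\lambda_2$ with the same function $\Psi$ holomorphic near $s$, then $\lambda_1=\lambda_2$.
\end{enumerate}
The function $R$ is strictly monotone on the interval $J=w(\R)$, and one of two cases occurs:
\begin{enumerate}
\item[(I)] $w\in\cB$, and $R,Q$ are polynomials;
\item[(II)] $w(z)=z$, or $w(z)=(z-t_0)^2$ with $t_0\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The irreducible germs of analytic curves in $\C^2$ form a disconnected Riemann surface, with the Puiseux parameters as local coordinates \cite[\S\S2--3]{Weyl}. The two coordinates of the center of a germ are holomorphic functions on this surface; call them $R$ and $Q$. Let $w(z)$ be the germ traced by $(r,h)$ near $z\in\C$. The map $w$ is holomorphic and nonconstant, so $X=w(\C)$ is a connected Riemann surface. Clearly $r=R(w)$ and $h=Q(w)$. Property (P) holds on $X$, because both points are the germ of the graph of $\Psi$ at $s$.

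If $t\in\R$ and $r'(t)\ne0$, then $\Phi=h\circ r^{-1}$ is analytic near $r(t)$, and $w(t)$ is the germ of its graph. Since $r$ has countably many critical values,
\begin{equation}\label{inj}
\text{$R$ takes all but countably many values at most once on $w(\R)$.}
\end{equation}

The surface $X$ is not compact, since $R$ is not constant. It is not hyperbolic, by Liouville's theorem. So $X$ is $\C$ or $\C\setminus0$. Write $M(\rho,g)=\max_{|z|=\rho}|g(z)|$. We use P\'olya's inequality \cite{Pol}: for entire $G,\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{polya}
M(\rho,G\circ\varphi)\ge M\big(c_0M(\rho/2,\varphi),G\big),
\end{equation}
where $c_0>0$ is an absolute constant.

Suppose that $X=\C\setminus0$. After scaling, $w=e^\varphi$ with $\varphi(0)=0$. The Laurent expansion of $R$ gives $M(\rho,R\circ\exp)\ge ce^\rho$ for large $\rho$, with $c>0$. As $r$ has exponential type, \eqref{polya} shows that $\varphi$ is linear. So $w$ and $r$ are periodic. The period is real, because $r$ is nonconstant and bounded in horizontal strips. Then $r$ takes a whole interval of values twice within one period, which contradicts \eqref{inj}.

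Thus $X=\C$. Conjugation of germs is an antiholomorphic involution of $X$ which sends $w(z)$ to $w(\bar z)$. It is a reflection in a line, so in a suitable affine coordinate $w,R,Q$ are real and $w(0)=0$. By \eqref{inj}, $R$ is strictly monotone on $J$. By \eqref{polya}, $w$ has exponential type.

If $w$ is a polynomial of degree 1 or 2, a real affine change of coordinate gives (II). Otherwise \eqref{polya} shows that $R$ has order at most $1/3$. By the Phragm\'en--Lindel\"of principle, $R$ is then unbounded on every half-line. So $J$ is bounded and $w\in\cB$. If $R$ or $Q$ were transcendental, \eqref{polya} would show that $w$ has zero exponential type, and $w$ would be constant by \eqref{type}. This gives (I).
\end{proof}

\begin{lemma}\label{rado}
Let $R(\lambda)\to s_*\in\R$ as $\lambda\to+\infty$, or as $\lambda\to-\infty$. Then there is no function $\Psi$, holomorphic near $s_*$, such that $Q=\Psi(R)$ on a corresponding half-line.
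\end{lemma}

\begin{proof}
Suppose that such a $\Psi$ is holomorphic in a disc $\Delta\ni s_*$. Let $\Omega$ be the component of $R^{-1}(\Delta)$ which contains the end of the half-line. Then $Q=\Psi(R)$ in $\Omega$, so $R$ is injective in $\Omega$ by (P).

Let $\iota:R(\Omega)\to\Omega$ be the inverse. It tends to infinity at each boundary point of $R(\Omega)$ in $\Delta$, and $s_*$ is such a point. Choose $\lambda_0\notin\overline\Omega$ and extend $1/(\iota-\lambda_0)$ by zero to $\Delta$. The extension is continuous, and it is holomorphic off its zero set. By Rad\'o's theorem it is holomorphic in $\Delta$. It is nonconstant and vanishes at $s_*$, so its image contains a neighborhood of $0$. Hence $\Omega$ contains the exterior of a disc. Then $R$ is bounded, which is impossible.
\end{proof}

\begin{lemma}\label{cont}
Let $a$ be real-analytic on $(0,\infty)$. Then there is an open interval $I\supset\operatorname{int}J$ on which $R$ is positive and strictly monotone, and $Q=\Phi(R)$. In the direction in which $R$ increases, $I$ is unbounded and $R\to+\infty$.
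\end{lemma}

\begin{proof}
Let $I$ be the largest open interval containing $\operatorname{int}J$ on which $R>0$. The identity $Q=\Phi(R)$ extends to $I$ by analyticity. By (P), $R$ is injective on $I$, and hence monotone. At a finite endpoint of $I$ we have $R=0$, so there is no such endpoint in the direction of increase. A finite limit of $R$ in this direction would be positive, and Lemma~\ref{rado} excludes it.
\end{proof}

\section{Nonlinear spectral analysis}\label{s5}

In this section no analyticity of $a$ is assumed.

\begin{proposition}\label{caseI}
In case (I), $Q(\lambda)/R(\lambda)\to c$ as $\lambda\to\infty$, with some $c>2m$. Moreover, $p$ is the value at $x=0$ of a breather.
\end{proposition}

\begin{proof}
\emph{Step 1: the edges of the spectrum.} Let $n=\deg R$ and $\tau=\top(w)>0$. The spectrum of $w$ is symmetric. By the Titchmarsh theorem, a polynomial of degree $k$ in $w$ has extreme frequencies $\pm k\tau$. In particular, $\ell=n\tau$.

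By \eqref{h} we have $Q'(w)=a(r)R'(w)$, and hence $R'(w)f=Q'(w)p$. Since $\Spec f=\Spec p$, it follows that $\deg Q=n$. Let $c=\lim Q/R$, $K=Q'-cR'$ and $g=f-cp$. Then $\deg K\le n-2$ and
\begin{equation}\label{g}
R'(w)g=K(w)p,\qquad\text{so that}\quad \Spec g\subset[\om_-+\tau,\om_+-\tau].
\end{equation}
On $(-m,m)$ we have $\hat g=(\nu-c)\hat p$, and $\nu-c$ has at most two zeros. Therefore $\om_\pm$ are isolated in $\Spec p$. By \eqref{rad} they lie in $(-m,m)$, and so $\nu(\om_\pm)=c$. Now \eqref{nu} gives $c>2m$.

\emph{Step 2: periodicity.} Put $T=2\pi/\tau$. Let $\tilde r,\tilde w$ be the translates $r(\cdot+T)$, $w(\cdot+T)$, and let
\[
\tilde p=e^{i\om_+T}p(\cdot+T),\qquad \tilde g=e^{i\om_+T}g(\cdot+T).
\]
Suppose that $\tilde p\ne p$. Near $\om_\pm$, $\hat p$ is a multiple of a delta function, and $e^{i\ell T}=1$. So there is a largest $d>0$ such that
\[
\Spec(\tilde p-p)\subset[\om_-+d,\om_+-d].
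\]
Then $\top(\tilde r-r)\le n\tau-d$, and hence $\top(\tilde w^n-w^n)<n\tau$. Factoring $\tilde w^n-w^n$, we find an $n$-th root of unity $\eta$ with $\top(\tilde w-\eta w)<\tau$. This means that $(e^{-i\om T}-\eta)\hat w=0$ near $\om=\tau$, so $\eta=1$.

Write $\tilde r-r=(\tilde w-w)S(\tilde w,w)$ with a polynomial $S$. Since $\top(\tilde w-w)<\tau$, we have $\top(S(\tilde w,w))=\top(R'(w))=(n-1)\tau$. Therefore
\[
\Spec(\tilde w-w)\subset[-\tau+d,\tau-d].
\]
Subtracting \eqref{g} from its translate gives
\[
R'(w)(\tilde g-g)=K(\tilde w)(\tilde p-p)+\big(K(\tilde w)-K(w)\big)p-\big(R'(\tilde w)-R'(w)\big)\tilde g .
\]
Each term on the right has its spectrum in $[\om_-+d-(n-2)\tau,\ \om_+-d+(n-2)\tau]$. By the Titchmarsh theorem,
\[
\Spec(\tilde g-g)\subset[\om_-+d+\tau,\om_+-d-\tau].
\]
But $\nu>c$ on $(\om_-,\om_+)$, so $\Spec(\tilde g-g)=\Spec(\tilde p-p)$. This contradicts the choice of $d$.

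Thus $e^{i\om_+t}p(t)$ has period $T$. Hence $p$ is a trigonometric polynomial with frequencies $\om_-+k\tau$, $0\le k\le n$. It satisfies \eqref{trig} by \eqref{rad}.
\end{proof}

\section{Exclusion of connecting orbits}\label{s6}

\begin{proposition}\label{caseII}
Case (II) does not occur if $a$ is piecewise analytic, or if $a$ is real-analytic on $(0,\infty)$.
\end{proposition}

In case (II), $R$ is bounded and monotone on $J\supset[0,\infty)$, and $Q=\Phi(R)$ there. So the first assertion follows from Lemma~\ref{rado}. For the second we must also exclude an orbit homoclinic to zero, since $a$ may be singular at $0$. We use the following lemma, proved in the Appendix. The logarithmic measure of $E\subset[1,\infty)$ is $\int_Edy/y$.

\begin{lemma}\label{flat}
Let $0\not\equiv g\in\cB$ and $G(z)=e^{i\top(g)z}g(z)$.

(i) For each $\ve>0$, all $y\ge1$ outside a set of finite logarithmic measure satisfy
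\begin{align}
|G(iy)|&\ge e^{-\ve y},\label{fa}\\
|G(iy')|&\le e^{\ve|y'-y|}|G(iy)|,&&y'\ge0,\label{fb}\\
|G(iy+z)|&\le e^{\ve(|z|+|z|^2)}|G(iy)|,&&|z|\le y/2.\label{fc}
\end{align}

(ii) If $g(t)\to0$ as $t\to\pm\infty$, then the set
\[
E(g)=\{y\ge1:\ |G(iy')|\le|G(iy)|\text{ for all }y'\ge y\}
\]
has infinite logarithmic measure.
\end{lemma}

We call a sequence $y_l\to\infty$ \emph{regular} for $g$ if \eqref{fa}--\eqref{fc} hold at $y_l$ with $\ve=\ve_l\to0$. For such a sequence, \eqref{fc} and the maximum principle give
\begin{equation}\label{loc}
g(iy_l+z)/g(iy_l)\to e^{-i\top(g)z}\quad\text{locally uniformly in }z .
\end{equation}
By Lemma~\ref{flat}, each set $E(g)$ in (ii) contains a sequence which is regular for any finite number of given functions.

\begin{proof}[Proof of Proposition \ref{caseII}]
Let $a$ be real-analytic on $(0,\infty)$, and assume (II).

\emph{Step 1: imaginary time.} Since $R$ is bounded on $J$, Lemma~\ref{cont} excludes $w=z$. After a time shift we have $w=z^2$, $I=\R$ and $R(-\infty)=+\infty$. Lemma~\ref{rado} gives $R(+\infty)=0$. Hence
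\[
p(t)\to0\quad(t\to\pm\infty),\qquad 0<r(iy)\to+\infty\quad(y\to\infty).
\]
Write $g^*(z)=\overline{g(\bar z)}$, so that $r=pp^*$. Continuation from $z=0$ along the imaginary axis gives
\begin{equation}\label{axis}
h(iy)=\Phi(r(iy)),\qquad a(r(iy))=\frac{f(iy)}{p(iy)}=\frac{f^*(iy)}{p^*(iy)} .
\end{equation}

\emph{Step 2: a formula for $f$.} We use the known L\'evy kernel of the relativistic square root,
\[
k(s)=\frac1\pi\int_m^\infty e^{-\mu s}\sqrt{\mu^2-m^2}\,d\mu\le C(s^{-2}+s^{-3/2})e^{-ms},\qquad s>0 .
\]
Integrating first in $s$, we find for $|\om|\le m$ that
\[
2\int_0^\infty(\cosh\om s-1)k(s)\,ds=\frac{2\om^2}\pi\int_0^\infty\frac{\xi^2\,d\xi}{(\xi^2+m^2)(\xi^2+\varkappa^2)}=m-\varkappa .
\]
We claim that for all $z\in\C$
\begin{equation}\label{levy}
f(z)=2mp(z)-ip'(z)-\int_0^\infty\big[p(z+is)+p(z-is)-2p(z)\big]k(s)\,ds .
\end{equation}
By \eqref{type} the integral converges locally uniformly, so both sides are entire. On $\R$ both sides tend to zero at infinity, by dominated convergence. Both have spectrum in $[-m,m]$, and their Fourier transforms equal $\nu\hat p$ on $(-m,m)$. So the difference is a trigonometric polynomial which tends to zero. This proves \eqref{levy}. The same formula holds for $f^*$ and $p^*$, with $+i$ in place of $-i$.

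\emph{Step 3: limits of $a$.} Let $g$ be $p$ or $p^*$. Then $\top(g)$ is $\om_+$ or $-\om_-$, so $\top(g)>-m$. Let $y_l$ be regular for $g$, and assume that
\begin{equation}\label{alt}
\top(g)<m\qquad\text{or}\qquad y_l\in E(g)\ \text{ for all } l .
\end{equation}
Then for large $l$
\[
|g(iy_l+is)|\le e^{m|s|}|g(iy_l)|,\qquad s\in\R .
\]
For $s\ge0$ this follows from \eqref{alt} and \eqref{fb}. For $-y_l\le s\le0$ it follows from \eqref{fb}. For $s<-y_l$ it follows from \eqref{fa} and the bound $|g(-iy)|\le Ce^{my}$, $y\ge0$.

Divide \eqref{levy}, or its analogue for $p^*$, by $g(iy_l)$. By \eqref{loc} and dominated convergence we may pass to the limit. In view of \eqref{axis},
\begin{equation}\label{edge}
a(r(iy_l))\to\nu(\om_+)\ \text{ if } g=p,\qquad a(r(iy_l))\to\nu(\om_-)\ \text{ if } g=p^* .
\end{equation}

\emph{Step 4: contradiction.} The real function $h$ is not constant, because $f\not\equiv0$. So $0<\top(h)\le\ell$. Choose $y_l\in E(p^*)$ regular for $p$, $p^*$ and $h$. By \eqref{loc}, the logarithmic derivatives in $y$ of $r(iy)$ and $h(iy)$ at $y_l$ tend to $\ell$ and $\top(h)$. Since $h'=a(r)r'$ on the imaginary axis, \eqref{axis} and \eqref{edge} give
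\[
\frac{\Phi(r(iy_l))}{r(iy_l)}\to\frac{\ell}{\top(h)}\,\nu(\om_-)\ge\nu(\om_-).
\]
Now \eqref{conf} implies $\nu(\om_-)<2m$, that is, $\om_->0$.

Next choose $y_l\in E(p)$ regular for $p$ and $p^*$. Condition \eqref{alt} holds for both functions, since $\top(p^*)<0$. So \eqref{edge} gives $\nu(\om_+)=\nu(\om_-)$. As $\om_->0$, this contradicts \eqref{nu}.
\end{proof}

\section{Conclusion of the proofs}\label{s7}

By Proposition~\ref{lim}, the attraction \eqref{attr} holds if $|p_1|$ and $|p_2|$ are constant for every omega-limit trajectory.

\subsection*{Proof of Theorem \ref{main}}
Suppose that some $r=|p_j|^2$ is not constant. Case (II) is excluded by Proposition~\ref{caseII}. In case (I), Lemma~\ref{cont} and Proposition~\ref{caseI} give $\Phi_j(s)/s\to c>2m$ as $s\to\infty$. This contradicts \eqref{conf}.\qed

\subsection*{Proof of Theorem \ref{crit}}
\emph{Properties of breathers.} Let $\psi$ be a breather, say in the component $1$, and let $p$ be as in \eqref{trig}. The trigonometric polynomial $a_1(|p|^2)|p|^2$ is real. Comparing its two extreme coefficients, we get $\nu_1(\om_0)=\nu_1(\om_n)$. By \eqref{nu}, all $\om_k$ lie in $(-m,0)$, where $\nu_1>2m$.

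The mean value of $a_1(|p|^2)|p|^2$ is $\sum\nu_1(\om_k)|c_k|^2>2m\sum|c_k|^2$. So $a_1>2m$ on a subinterval of the range of $|p|^2$. Two trigonometric polynomials with a common period are algebraically dependent, so $a_1$ is algebraic on this range. This proves (iii).

The second line of \eqref{phi} is continuous in $\om\in[-m,m]$. If $\psi(t)$ belonged to the closure of $\cS$, it would therefore equal $p(t)\phi_{1,\om}$ with some $|\om|\le m$. For $x>0$ this function contains at most one exponential other than $e^{-mx}$. But $\psi(t)$ contains at least two, because the numbers $\varkappa(\om_k)$ are distinct and less than $m$. Thus $\dist(\psi(t),\cS)$ is positive, continuous and periodic. Both \eqref{attr} and \eqref{mean} fail for this solution.

\emph{Sufficiency.} Suppose that there are no breathers. By Proposition~\ref{caseI}, each $r=|p_j|^2$ is constant or belongs to case (II). If $a_j$ is piecewise analytic, case (II) is excluded by Proposition~\ref{caseII}. If $a_j$ is nowhere analytic, then $r$ is constant, since $\Phi_j=h\circ r^{-1}$ is analytic near $r(t)$ whenever $r'(t)\ne0$. This proves (ii).

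In general $r$ has at most two intervals of monotonicity. So its total variation is at most $2M$, where $M=\sup_t|\psi(0,t)|^2$. Put
\[
v(t)=\sum_{j=1}^2\int_0^1\Big|\,|\psi_j(0,t+s)|^2-|\psi_j(0,t)|^2\Big|\,ds .
\]
By Proposition~\ref{lim}, $\limsup_{t\to\infty}\int_t^{t+L}v\le4M$ for every $L$. Hence the time average of $v$ tends to zero.

If $s_l\to\infty$ and $v(s_l)\to0$, then every corresponding limit has $|p_j|^2$ constant on $[0,1]$, and so on $\R$. It follows that $\dist(\psi(s_l),\cS)\to0$. As the metric is bounded, for each $\ve>0$ there is $C_\ve$ such that $\dist(\psi(t),\cS)\le\ve+C_\ve v(t)$ for large $t$. This gives \eqref{mean}.\qed

\subsection*{Proof of Theorem \ref{ex}}
(i) We have $\nu_1(-8m/10)=\nu_1(-6m/10)=12m/5$ and $\nu_1(-7m/10)=12m/5+b$, where $b=(\sqrt{51}-7)m/10>0$. Let
\[
a_1(s)=\frac{12m}5+\frac b{\sqrt s},\qquad \frac14\le s\le\frac94 ,
\]
and extend it smoothly to $[0,\infty)$ with $a_1'<0$, and with $a_1'=-1$ near infinity. Take $a_2(s)=-s$. Then \eqref{U} holds. The function
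\[
p(t)=e^{7imt/10}\Big(1+\frac12\cos\frac{mt}{10}\Big)
\]
satisfies $a_1(|p|^2)p=\frac{12m}5p+be^{7imt/10}$, which is \eqref{trig}.

(ii) The equation $\nu_1(\om)=c$ has two roots $\om_\pm\in(-m,0)$. Let $s_0$ be an interior point of the interval. Then $p=\sqrt{s_0}\,e^{-i\om_-t}+\ve e^{-i\om_+t}$ satisfies \eqref{trig} for small $\ve$.\qed

\begin{remark}
The model assumes that $F_j$ depends only on $\zeta_j$. This cannot simply be dropped, even for polynomials. Let $c$ and $\om_\pm$ be as in (ii), and let $F(\zeta)=(c+4-|\zeta|^2)\zeta$. The function $p=(e^{-i\om_-t}+e^{-i\om_+t},\ e^{i\om_-t}-e^{i\om_+t})$ has $|p|^2=4$. By \eqref{phi} it generates a solution with four frequencies.
\end{remark}

\appendix
\section{Proof of Lemma \ref{flat}}

By \eqref{type} we may assume that $|G|\le1$ in the upper half-plane, and we have $\limsup_{y\to\infty} y^{-1}\log|G(iy)|=0$.

\subsection*{Polynomials}
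We first prove an estimate of the Boole--Loomis type. Let $P$ be a monic polynomial with zeros $\zeta_1,\dots,\zeta_N$, and let $\ve>0$. Then all real $y$ outside a set of measure $C_\ve N$ satisfy
\begin{equation}\label{poly}
\begin{aligned}
|P(y+s)|&\le e^{\ve|s|}|P(y)|,&&s\in\R,\\
|P(y+z)|&\le e^{2\ve(|z|+|z|^2)}|P(y)|,&&z\in\C .
\end{aligned}
\end{equation}

The function $u(\zeta)=\sup_{s\ge0}\big(\log|P(\zeta+s)|-\ve s\big)$ is continuous and subharmonic in $\C$. It equals $\log|P|$ for large $|\zeta|$. So it is the logarithmic potential of a positive measure of mass $N$. On $\R$ it equals the potential of the balayage $\sigma$ of this measure onto $\R$.

On the open set $\{y\in\R:u(y)>\log|P(y)|\}$ we have $u'=\ve$. There $u'/\pi$ is the Hilbert transform of $\sigma$, almost everywhere. By Kolmogorov's weak type inequality, this set has measure at most $CN/\ve$. Negative $s$ are treated in the same way. This proves the first bound, which also gives $|\Re(P'/P)(y)|\le\ve$.

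Further, $\int_\R|\Im(P'/P)|\le\pi N$. The integral of $\sum|y-\zeta_n|^{-2}$ over the $y$ at distance at least $1$ from all $\Re\zeta_n$ is at most $2N$. So both quantities are at most $\ve$ outside a set of measure $C_\ve N$. The second bound now follows from $\log|1+\eta|\le\Re\eta+|\eta|^2/2$.

\subsection*{Proof of (i)}
The Ahlfors--Heins theorem \cite{AH} gives $y^{-1}\log|G(iy)|\to0$ outside a set of finite logarithmic measure. This proves \eqref{fa}, and also \eqref{fb} for $|y'-y|\ge y/2$.

Let $z_n$ be the zeros of $G$ in the open upper half-plane. The canonical factorization of $G$ has no singular or exponential factor. Hence
\[
\frac{G'(z)}{G(z)}=\sum_n\frac{2i\Im z_n}{(z-z_n)(z-\bar z_n)}+\frac1{\pi i}\int\frac{\log|G(t)|}{(t-z)^2}\,dt,
\]
where $\sum\Im z_n/(1+|z_n|^2)$ and $\int|\log|G(t)||/(1+t^2)\,dt$ are finite.

Let $P_k$ be the monic polynomial whose zeros are the $z_n$ with $\Im z_n\ge2^{k-2}$ and $|z_n|\le2^{k+2}$. Its degree $N_k$ satisfies $\sum2^{-k}N_k<\infty$. For $2^k\le y\le2^{k+1}$ and $|z-iy|\le y/2$,
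\[
\Big|\frac{G'}G-\frac{P_k'}{P_k}\Big|(z)\le C\sum_n\frac{\Im z_n}{4^k+|z_n|^2}+C\int\frac{|\log|G(t)||}{4^k+t^2}\,dt+\frac{2N_k}{2^k}.
\]
The right side tends to zero as $k\to\infty$. Apply \eqref{poly}, with $\ve/4$ in place of $\ve$, to $y\mapsto P_k(iy)$. For large $k$ we obtain \eqref{fc} and the rest of \eqref{fb} on $[2^k,2^{k+1}]$, outside a set of logarithmic measure at most $C_\ve2^{-k}N_k$. These measures are summable.

\subsection*{Proof of (ii)}
By the Poisson formula, $G(z)\to0$ as $z\to\infty$ in the upper half-plane. Hence
\[
v(s,\theta)=-\log\sup_{\lambda\ge1}|G(\lambda e^{s+i\theta})|
\]
is finite, continuous, nonnegative and superharmonic in the strip $0<\theta<\pi$. The function $b(s)=v(s,\pi/2)$ is nondecreasing and tends to $+\infty$. It is locally constant off the closed set $Z=\{s:b(s)=-\log|G(ie^s)|\}$. Suppose, contrary to (ii), that $Z\cap[0,\infty)$ has finite measure.

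Fix $L>0$. Let $W$ be the bounded harmonic function in $0<\theta<\pi/2$ with boundary values $0$ at $\theta=0$ and $\min(b,L)$ at $\theta=\pi/2$. Then $W_s\ge0$.

Extend $W$ evenly across $\theta=\pi/2$. The extension is at most $\min(v,L)$, with equality on this line, so it is superharmonic. It is bounded and vanishes on the boundary. Thus it is the Green potential of a positive measure on the line $\theta=\pi/2$. The Green function with pole at $(s',\pi/2)$ is
\[
\frac12\log\frac{\cosh(s-s')+\sin\theta}{\cosh(s-s')-\sin\theta},
\]
so $W_\theta>0$ for $0<\theta<\pi/2$.

It follows that $Y=W_\theta+iW_s$ is holomorphic in this half of the strip, and that $\Theta=\arg Y$ takes values in $[0,\pi/2]$. By the reflection principle, $\Theta$ vanishes almost everywhere on the side $\theta=0$, and almost everywhere off $Z$ on the side $\theta=\pi/2$. The Poisson kernel of the strip and its gradient decay exponentially. Therefore
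\[
\int_0^\infty\big(\Theta+|\nabla\Theta|\big)(s,\pi/4)\,ds\le C ,
\]
where $C$, here and below, does not depend on $L$. Since $|\nabla\log|Y||=|\nabla\Theta|$, Harnack's inequality gives, for $s\ge0$,
\[
|Y(s,\pi/4)|\le C|Y(0,\pi/4)|\le CW(0,\pi/4)\le Cv(0,\pi/4).
\]
Consequently
\[
\frac L2=W(+\infty,\pi/4)=W(0,\pi/4)+\int_0^\infty(|Y|\sin\Theta)(s,\pi/4)\,ds\le C .
\]
This is false for large $L$.\qed

\end{document}
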